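\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\diag}{\operatorname{diag}}

\title{Optimal community recovery from multi-view data:\\ ferromagnetic priors and hidden concavity}
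\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study several two-community networks on a common vertex set, where the labels of a vertex across the networks follow a ferromagnetic Ising model on an arbitrary graph. This covers the multilayer, dynamic and partially labeled block models of Yang, Lin and Sen. We prove that the replica symmetric potential is strictly concave in the \emph{squared} overlaps. We then show that (i) the Kesten--Stigum bound is the exact weak recovery threshold for every ferromagnetic prior, at bounded and at diverging degrees, and (ii) the Bayes optimal error is attained in polynomial time, without a warm start. Statement (ii) holds for every ferromagnetic prior when the degrees are large constants or diverge, and at every bounded degree for the multilayer and dynamic models and all other tree priors. In particular, both threshold conjectures of Yang, Lin and Sen are true, although their two concavity conjectures are false. We also establish, for two groups, the threshold predicted by Ghasemian, Zhang, Clauset, Moore and Peel for sparse dynamic networks, and find the optimal error above it.
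\end{abstract}

\section{Introduction}

For one network with two symmetric communities, computation is no obstacle to inference. Recovery is possible exactly above the Kesten--Stigum bound \cite{MNS15,Mas14,MNS18}, and there an efficient algorithm is as accurate as the Bayes estimator \cite{MNS16,YP24}. Data often consist of several networks, with communities that are related but not equal. A vertex then has $2^L$ possible labels, and block models with many labels are generally expected to have computationally hard phases. Does combining views create one?

Yang, Lin and Sen \cite{YLS} expressed the mutual information of such models, at diverging degrees, through an $L$-dimensional variational problem. For multilayer and dynamic networks they conjectured sharp thresholds. They showed that these thresholds, and the optimality of warm-started Approximate Message Passing (AMP), would follow if the state evolution map were concave along rays. We show that it is not, but that the conclusions are true, and in much greater generality. There are two main contributions.
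\begin{itemize}
\item[(i)] We prove a correlation inequality for ferromagnets observed in Gaussian noise. After a change of variables it makes the variational problem concave, whatever the dependency graph between the views.
\item[(ii)] We determine the recovery threshold and the optimal error, and attain both in polynomial time from the data alone. For multilayer and dynamic networks this is done at every bounded degree as well as at diverging degrees.
\end{itemize}

\subsection{A general model}

A prior $p$ on $\{\pm1\}^L$ is \emph{ferromagnetic} if
\[
p(x)\propto\exp\Big(\sum_{l<k}J_{lk}x^{(l)}x^{(k)}\Big),\qquad J_{lk}\in[0,\infty],
\]
and the graph $\{lk:J_{lk}>0\}$ is connected. An infinite coupling forces two coordinates to agree. We call $p$ a \emph{tree prior} if this graph is a tree. The correlations $C_{lk}=\E_p[x^{(l)}x^{(k)}]$ are all positive.

Draw $X_1,\dots,X_n$ independently from $p$, and write $\bX^{(l)}=(X_i^{(l)})_{i\le n}$. We observe graphs $\bG=(\bG^{(l)})_{l\le L}$ whose edges are conditionally independent, with
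\[
\mathbb P\big(G^{(l)}_{ij}=1\mid\bX\big)=\frac{d_l}{n}\big(1+\theta_lX_i^{(l)}X_j^{(l)}\big),\qquad
\lambda_{l,n}:=\frac{d_l\theta_l^2}{1-d_l/n}\longrightarrow\lambda_l\in[0,\infty).
\]
All parameters are known, and $\theta_l\in[-1,1]$ may have either sign. A coordinate without a network is modeled by $\theta_l=0$. We assume that $\cO=\{l:\lambda_l>0\}$ is nonempty, and consider two regimes:
\begin{itemize}
\item[(B)] \emph{bounded degrees}: each $\theta_l$ is fixed and each $d_l$ has a finite positive limit, also denoted $d_l$;
\item[(D)] \emph{diverging degrees}: $\min_ld_l(1-d_l/n)\to\infty$, at any rate.
\end{itemize}
In regime (D) we allow side information $Z_i=(Z_i^{(l)})_{l\le L}$, obtained by sending each $X_i^{(l)}$ independently through a fixed channel with finitely many outputs. The channel may depend on $l$ and need not be symmetric. We call $Z$ \emph{informative} if it is not independent of $X$.

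\begin{Example}[Inhomogeneous multilayer SBM \cite{CLM22}]\label{eg:ML}
A uniform global label, which has no network, is flipped independently with probability $\rho\in[0,1/2)$ to produce the label in each layer. This is a tree prior on a star.
\end{Example}
\begin{Example}[Dynamic SBM]\label{eg:dyn}
The labels form a stationary Markov chain with flip probability $\rho\in[0,1/2)$. This is a tree prior on a path.
\end{Example}
\begin{Example}[Unbalanced partial labels]\label{eg:semi}
Here $L=1$, and a label $\pm1$ is revealed with probability $\varepsilon_\pm$.
\end{Example}
Priors with cycles arise, for instance, when several interacting layers evolve in time.

\medskip\noindent\textbf{Effective Scalar Channel:}
For $\gamma\in[0,\infty)^L$, draw one pair $(X,Z)$ and observe $Z$ and $h=\gamma\odot X+\sqrt\gamma\odot W$, with $W$ standard Gaussian. Let $m$ and $\Sigma$ be the posterior mean and covariance of $X$, and put
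\[
\psi(\gamma)=\E\log\sum_xp(x\mid Z)e^{h\cdot x}-\frac12\sum_l\gamma_l,\qquad
T_l(\gamma)=\E m_l^2,\qquad H_{lk}(\gamma)=\E\Sigma_{lk}^2 .
\]
Gaussian integration by parts gives $\partial_l\psi=T_l/2$ and $\partial_kT_l=H_{lk}$ \cite[Proposition 2.1]{YLS}. The replica symmetric potential is
\[
\Phi(q)=\psi(\lambda\odot q)-\frac14\sum_l\lambda_lq_l^2,
\]
which depends only on $(q_l)_{l\in\cO}$. The \emph{state evolution} is the iteration $q\mapsto T(\lambda\odot q)$. The Kesten--Stigum parameter $\Lambda$ is the spectral radius of
\[
M=(C\odot C)\diag(\lambda).
\]

\subsection{Main Results}

Our first result describes the variational problem.

\begin{Theorem}[Hidden concavity]\label{thm:concave}
Let $p$ be ferromagnetic, with or without side information.
\begin{itemize}
\item[(i)] For every $\gamma\in[0,\infty)^L$ and every nonzero $a\in\R^L$ supported on $\{l:\gamma_l>0\}$,
\begin{equation}\label{eq:key}
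\sum_{l,k}a_la_kH_{lk}(\gamma)<\sum_{l:\gamma_l>0}a_l^2\,\frac{T_l(\gamma)}{\gamma_l}.
\end{equation}
Hence $\Phi$ is a strictly concave function of $(q_l^2)_{l\in\cO}\in(0,\infty)^{\cO}$.
\item[(ii)] The equation $q=T(\lambda\odot q)$ has at most one nonzero solution. It exists if and only if $\Lambda>1$ or $Z$ is informative, and at this solution $H(\lambda\odot q)\diag(\lambda)$ has spectral radius less than one. Let $q^*$ be this solution if it exists, and $0$ otherwise. Then $(q_l^*)_{l\in\cO}$ is the unique maximizer of $\Phi$ on $[0,\infty)^{\cO}$, and $q^*$ is continuous in $(\lambda_l)_{l\in\cO}$.
\item[(iii)] State evolution converges to $q^*$ from every $q^0\in[0,1]^L$ with $\lambda\odot q^0\ne0$. If $Z$ is informative, it converges to $q^*$ from $0$ as well.
\end{itemize}
\end{Theorem}

We say that $\bX^{(l)}$ is \emph{weakly recovered} by $\sigma\in\{\pm1\}^n$ if $\liminf_n\E|\langle\sigma,\bX^{(l)}\rangle|/n>0$. The optimal error for layer $l$ is
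\[
\MMSE_l=\E\big(X_1^{(l)}X_2^{(l)}-\E[X_1^{(l)}X_2^{(l)}\mid\bG,\bZ]\big)^2 .
\]

\begin{Theorem}[Threshold]\label{thm:threshold}
Let $p$ be ferromagnetic, with no side information, in regime (B) or (D). If $\Lambda\le1$, then $\MMSE_l\to1$ for all $l$ and no layer can be weakly recovered. If $\Lambda>1$, a randomized polynomial-time algorithm weakly recovers every layer.
\end{Theorem}

At bounded degrees, state evolution is replaced by the density evolution of belief propagation, defined in Section~\ref{sec:DE}. Let $\mu^*$ be its largest fixed point. Set $Q_l=\int m^2\,\mu_l^*(dm)$ in regime (B), and $Q_l=q_l^*$ in regime (D).

\begin{Theorem}[Optimal recovery]\label{thm:optimal}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] regime (D), and $p$ is ferromagnetic, with or without side information;
\item[(b)] regime (B), and $p$ is a tree prior;
\item[(c)] regime (B), $p$ is ferromagnetic, and $\min_{l\in\cO}d_l\ge d_0$, for a constant $d_0=d_0(p,\lambda)$.
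\end{itemize}
Then $\MMSE_l\to1-Q_l^2$ for every $l$. For each $\epsilon>0$, a randomized polynomial-time algorithm computes from the data a vector $\hat x\in\R^n$ with
\[
\limsup_{n\to\infty}\frac1{n^2}\E\big\|\bX^{(l)}\bX^{(l)\top}-\hat x\hat x^\top\big\|_F^2\le1-Q_l^2+\epsilon .
\]
\end{Theorem}

Thus $\hat x\hat x^\top$ approximates the posterior mean of $\bX^{(l)}\bX^{(l)\top}$. It follows that $\operatorname{sign}(\hat x)$ maximizes $\E\langle\sigma,\bX^{(l)}\rangle^2/n^2$ among all estimators $\sigma\in\{\pm1\}^n$, up to $O(\sqrt\epsilon)+o(1)$. For priors with cycles at small bounded degrees, we obtain the threshold but leave the optimal error open.

\begin{Remark}
Some assumption on the prior is needed. Let $X$ be a random row of an $L\times L$ Hadamard matrix, times a random sign. Then $C=I$ and $\Lambda=\max_l\lambda_l$, while the entropy of $X$ is $\log(2L)$. By \eqref{eq:MI} below, $0$ fails to maximize $\Phi$ as soon as $\sum_l\lambda_l>4\log(2L)$. For large $L$ this is far below $\Lambda=1$.
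\end{Remark}

\subsection{Recovery Algorithm}

The algorithm sets aside a small fraction of the vertices and then takes three steps. First, it obtains a rough estimate on the remaining vertices by counting weighted paths that move between layers. Second, it sends this estimate through the held-out vertices and back. This produces weak noisy labels whose noise is fresh. Third, it combines these labels with all the networks, by belief propagation in regime (B) and by a polynomial form of message passing in regime (D). We have not tried to make it practical, and the exponent of its running time depends on the parameters and on $\epsilon$.

\subsection{Related Literature}

\paragraph{Multilayer SBM:}
The case of identical labels at diverging degrees is treated in \cite{MN23}. Gong, Huang and Li \cite{GHL26} proved the threshold for Example~\ref{eg:ML} at constant degrees, away from the critical surface, and also allowed Gaussian covariates. That case of Theorem~\ref{thm:threshold} is theirs. Yang, Sen and Lu \cite{YSL26} located the spectral transition of the Gaussian multi-view model at $\Lambda=1$, and showed that it is the information-theoretic threshold for a class of priors. These results identify where recovery begins. Theorems~\ref{thm:concave} and~\ref{thm:optimal} concern the best accuracy throughout the recoverable phase.

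\paragraph{Dynamic SBM:}
Ghasemian et al.\ \cite{GZCMP} used the cavity method to predict the threshold for long sequences of sparse networks, and proposed belief propagation as an optimal algorithm. The finite-horizon threshold was conjectured in \cite{YLS}, where the achievability half was proved information-theoretically at diverging degrees.

\paragraph{Methods:}
Theorem~\ref{thm:concave} combines the correlation inequality of Ding, Song and Sun \cite{DSS} with a matrix inequality of Fiedler \cite{Fiedler}. The former was used to bound covariances along a Gaussian flow in \cite{BD24}, for log-Sobolev inequalities. For tree priors at bounded degrees we adapt the degradation argument of Yu and Polyanskiy \cite{YP24}, which rests on \cite{EKPS}. The comparison of graphs with trees, and the idea of refining a rough estimate, come from \cite{MNS15,MNS16}. Our path statistic follows \cite{HS17,GHL26}, and the expansion of message passing into trees follows \cite{BLM15,MW25}.

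\section{Implications for Representative Models}\label{sec:apps}

\subsection{Applications to Inhomogeneous Multilayer SBM}

In Example~\ref{eg:ML}, two distinct layers have $C_{lk}^2=c:=(1-2\rho)^4$. So $\Lambda$ is the top eigenvalue of $(1-c)\diag(\lambda)+c\sqrt\lambda\sqrt\lambda^\top$, a rank-one perturbation of a diagonal matrix. Our theorems give the following, which contains Conjecture 1.1 of \cite{YLS}.

\begin{Corollary}
In Example~\ref{eg:ML}, in either regime, weak recovery of the global and the layer labels is possible if and only if
\[
\max_l\lambda_l>1\qquad\text{or}\qquad\sum_l\frac{c\lambda_l}{1-(1-c)\lambda_l}>1 .
\]
For all of these labels, the Bayes optimal error is attained to any fixed accuracy in polynomial time.
\end{Corollary}

Conjectures 2.1 and 2.2 of \cite{YLS} assert that $t\mapsto T_l(t\gamma)$ is concave in Examples~\ref{eg:ML} and~\ref{eg:dyn}. They were used there to obtain uniqueness of the maximizer and convergence of the AMP state evolution to it. Theorem~\ref{thm:concave} proves these consequences, but the conjectures themselves fail.

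\begin{Proposition}\label{prop:false}
In Example~\ref{eg:ML} or~\ref{eg:dyn}, suppose that two layers satisfy $1/3<C_{12}^2<1$. Then $t\mapsto T_1(t,Nt,0,\dots,0)$ is not concave when $N$ is large.
\end{Proposition}

\subsection{Applications to Dynamic SBM}

Put $\eta=1-2\rho$, so that $C_{lk}=\eta^{|l-k|}$. The top eigenvalue of $C\odot C$ is classical; see \cite[proof of Proposition 2.5]{YLS}. Inserting it proves Conjecture 1.2 of \cite{YLS} and extends it to bounded degrees. (For $\rho=0$ the condition $\Lambda>1$ reads $\sum_l\lambda_l>1$.)

\begin{Corollary}
Consider Example~\ref{eg:dyn} with $0<\rho<1/2$ and all $\lambda_l$ equal to $\lambda$, in either regime. Weak recovery is possible if and only if
\[
\lambda>\frac{1-2\eta^2\cos\omega+\eta^4}{1-\eta^4},
\]
where $\omega$ is the least root in $(0,\pi)$ of $\sin((L+1)\omega)-2\eta^2\sin(L\omega)+\eta^4\sin((L-1)\omega)$. The Bayes optimal error is attained to any fixed accuracy in polynomial time.
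\end{Corollary}

We can also let the horizon grow at an arbitrary rate. This is the setting of \cite{GZCMP}, with two groups.

\begin{Theorem}\label{thm:long}
In Example~\ref{eg:dyn}, let $0<\rho<1/2$ and give all layers the same fixed parameters $d>0$ and $\theta\neq0$. Let $L=L_n$ and $l=l_n$ satisfy $\min(l,L-l)\to\infty$. Then $\MMSE_l\to1-Q_\infty^2$, where $Q_\infty$ is defined by \eqref{eq:long}, and
\[
Q_\infty>0\iff d\theta^2>\frac{1-\eta^2}{1+\eta^2}.
\]
This error is attained to any fixed accuracy in polynomial time, from a bounded number of snapshots around time $l$.
\end{Theorem}

\subsection{Semi-supervised Community Detection}

For Example~\ref{eg:semi}, the optimality of AMP under strongly unbalanced labeling was left open in \cite[Section 2.3]{YLS}, because $T$ need not be concave. Theorems~\ref{thm:concave} and~\ref{thm:optimal}(a) answer this question.

\begin{Corollary}
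In Example~\ref{eg:semi}, for every $\lambda>0$ and $(\varepsilon_+,\varepsilon_-)\ne(0,0)$, state evolution has exactly one fixed point and converges to it from every start. In regime (D) this point gives the Bayes optimal error, which is attained to any fixed accuracy in polynomial time.
\end{Corollary}

\noindent\textbf{Organization:}
Section~\ref{sec:concave} proves Theorem~\ref{thm:concave}, and Section~\ref{sec:DE} analyzes density evolution. Section~\ref{sec:lower} contains the lower bounds and Section~\ref{sec:alg} the algorithms; together they give Theorems~\ref{thm:threshold} and~\ref{thm:optimal}. Section~\ref{sec:examples} proves Proposition~\ref{prop:false} and Theorem~\ref{thm:long}.

\medskip\noindent\textbf{Notation:}
The symbol $\odot$ is the entrywise product. For vectors and matrices, $\le$ is the entrywise order, and for matrices $\preceq$ is the positive semidefinite order. Constants $K$ do not depend on $n$ and may change from line to line. By the Perron--Frobenius theorem on $\cO$, there is a vector $v$ with positive entries and $Mv=\Lambda v$. The corresponding left eigenvector is $\lambda\odot v$. In particular, for $q\ge0$,
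\begin{equation}\label{eq:PF}
q_l<(Mq)_l\ \text{ for all }l\in\cO\quad\Longrightarrow\quad\Lambda>1 .
\end{equation}

\section{Concavity of the limiting Free Energy}\label{sec:concave}

\subsection{Proof of Theorem~\ref{thm:concave}(i)}

If coordinates of $X$ are observed through independent channels, the posterior is $p$ tilted by an external field in $[-\infty,\infty]^L$. For every such field, its covariance matrix satisfies
\begin{equation}\label{eq:DSS}
0\le\Sigma_{lk}\le C_{lk}.
\end{equation}
The lower bound is the FKG inequality and the upper bound is \cite[Corollary 1.3]{DSS}. Infinite couplings are handled by merging coordinates.

Restrict all matrices to $\{l:\gamma_l>0\}$, and put
\[
\Gamma=\diag(\gamma),\qquad S=\Gamma^{1/2}(\E\Sigma)\Gamma^{1/2},\qquad B=\Gamma^{1/2}C\,\Gamma^{1/2}.
\]
By \eqref{eq:DSS} we have $\Sigma_{lk}^2\le C_{lk}\Sigma_{lk}$, and so
\begin{equation}\label{eq:entry}
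0\le\Gamma H\Gamma\le S\odot B .
\end{equation}

Next we compare the posterior mean with a linear estimator. The vector $\Gamma^{1/2}X$ has covariance $B$ and is observed in standard Gaussian noise. Its best linear estimator has error covariance $I-(I+B)^{-1}$, while its posterior mean has error covariance $S$. Therefore
\[
P:=I-S\succeq(I+B)^{-1}\succ0,\qquad\text{and so}\qquad P^{-1}\preceq I+B .
\]
Fiedler's inequality states that $P\odot P^{-1}\succeq I$ for every positive definite $P$. To see it, note that $P\otimes P^{-1}+P^{-1}\otimes P\succeq2I$, being a positive definite matrix plus its inverse, and restrict to the span of the vectors $e_l\otimes e_l$. By the Schur product theorem,
\[
(I-S)\odot(I+B)\succeq P\odot P^{-1}\succeq I .
\]
We expand the left side and use $B_{ll}-S_{ll}=\gamma_lT_l$ to get
\begin{equation}\label{eq:psd}
S\odot B\preceq\diag(\gamma_lT_l).
\end{equation}
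With $b_l=|a_l|/\gamma_l$, the bounds \eqref{eq:entry} and \eqref{eq:psd} give
\begin{equation}\label{eq:chain}
a^\top Ha\le b^\top\Gamma H\Gamma b\le b^\top(S\odot B)b\le\sum_la_l^2T_l/\gamma_l .
\end{equation}

It remains to see that the inequality is strict. If $\gamma_l>0$ and $X^{(l)}$ is not determined by $Z$, then $0<m_l^2<1$ with positive probability. Hence $\E\Sigma_{ll}^2<\E\Sigma_{ll}$, and \eqref{eq:entry} is strict at $(l,l)$. So the middle inequality in \eqref{eq:chain} is strict unless $Z$ determines every coordinate in the support of $a$. In that case the left side is zero and the right side is positive. This proves \eqref{eq:key}.

In the variables $u_l=\gamma_l^2=\lambda_l^2q_l^2$, the term $\sum_l\lambda_lq_l^2$ is linear, and
\[
\frac{\partial^2\psi}{\partial u_l\partial u_k}=\frac1{8\gamma_l\gamma_k}\Big(H_{lk}-\mathbf 1\{l=k\}\frac{T_l}{\gamma_l}\Big).
\]
This matrix is negative definite by \eqref{eq:key}.\qed

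\subsection{Proof of Theorem~\ref{thm:concave}(ii) and (iii)}

Estimating $X^{(l)}$ linearly from $h_k$ shows that
\begin{equation}\label{eq:linear}
T_l(\gamma)\ge C_{lk}^2\,\gamma_k/(1+\gamma_k).
\end{equation}
If $Z^{(k)}$ is informative about $X^{(k)}$, then $T_l(0)>0$ for all $l$, since $\E[X^{(l)}\mid X^{(k)}]=C_{lk}X^{(k)}$. If $Z$ is not informative, then $T(0)=0$. In both cases a nonzero fixed point has all coordinates positive.

We have $\partial_l\Phi=\lambda_l(T_l(\lambda\odot q)-q_l)/2$. A nonzero fixed point is thus an interior critical point of $\Phi$. By part (i) and continuity, it is the unique maximizer on the closed orthant. So there is at most one. At this point $T_l/\gamma_l=1/\lambda_l$ for $l\in\cO$, and \eqref{eq:key} gives the bound on the spectral radius.

For $l\in\cO$, the derivative $\partial_l\Phi$ is nonnegative at $q_l=0$ and negative for $q_l>1$. Hence maximizers exist, lie in $[0,1]^{\cO}$, and are critical points. If there is no nonzero fixed point, the only maximizer is therefore $0$. Continuity of $q^*$ follows from uniqueness and compactness.

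The map $T$ is monotone because $H\ge0$. Its iterates from $(1,\dots,1)$ decrease to the largest fixed point, which is $q^*$. We need matching iterates from below, and there are three cases.

If $Z$ is informative, the iterates from $0$ increase to a nonzero fixed point.

If $Z$ is not informative and $\Lambda>1$, then $H(0)=C\odot C$ gives $T(t\lambda\odot v)=t\Lambda v+o(t)\ge tv$ for small $t>0$. The iterates from $tv$ increase to a nonzero fixed point. By \eqref{eq:linear}, any start with $\lambda\odot q^0\neq0$ dominates some such $tv$ after one step.

If $Z$ is not informative and $\Lambda\le1$, we integrate $H\le C\odot C$ along the ray to $\lambda\odot q$. This bound is strict at $(l,l)$ when $\gamma_l>0$. A nonzero fixed point would then satisfy $q_l<(Mq)_l$ on $\cO$, contrary to \eqref{eq:PF}.\qed

\section{Density Evolution at Bounded Degree}\label{sec:DE}

A \emph{channel} is a symmetric probability law $\mu$ on $[-1,1]$. On input $x\in\{\pm1\}$ it outputs $m$ with law $(1+xm)\mu(dm)$, so that $m$ is the posterior mean of a uniform input. The channel $\delta_0$ is \emph{trivial}. We write $\sB_t=(\delta_t+\delta_{-t})/2$ for the binary symmetric channel. Every channel is a mixture of these, with $t=|m|$ revealed. Put
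\[
\sq(\mu)=\int m^2\,d\mu,\qquad\sh_c(\mu)=\int(m-c)_+\,d\mu .
\]
We write $\nu\preceq\mu$ if $\sh_c(\nu)\le\sh_c(\mu)$ for all $c\in[0,1]$. This is the convex order. By Blackwell's theorem, it holds exactly when $\nu$ can be simulated from the output of $\mu$. Monotone sequences of channels converge weakly.

Let $\phi\mu$ be the law of $\phi m$, which is $\mu$ preceded by a binary symmetric channel of correlation $\phi$. Let $\mu\star\nu$ be the channel given by two conditionally independent observations. Let $\cP_d(\mu)$ be the $\star$-product of a Poisson$(d)$ number of copies of $\mu$.

For a vector of channels $\mu=(\mu_l)$, draw $X\sim p$ and observe each $X^{(k)}$ independently through $\cP_{d_k}(\theta_k\mu_k)$. Define $\cT(\mu)_l$ to be the law of the posterior mean of $X^{(l)}$. The \emph{density evolution} map $\cT$ is monotone and weakly continuous, and depends only on $(\mu_k)_{k\in\cO}$. The iterates $\cT^r(\sB_1,\dots,\sB_1)$ decrease to its largest fixed point $\mu^*$. Since $C>0$, a fixed point is trivial in all coordinates or in none.

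This map describes the local limit of the union of the graphs. That limit is a tree in which a vertex with label $x$ has a Poisson$(d_k)$ number of children in layer $k$, with independent labels of law $p(y)(1+\theta_kx^{(k)}y^{(k)})$. Given the tree and the labels at depth $r$, the posterior mean of coordinate $l$ of the root has law $\cT^r(\sB_1,\dots,\sB_1)_l$.

\subsection{Below the Threshold}

Suppose the current posterior has mean $m$ and covariance $\Sigma$, and we observe $X^{(k)}$ through $\sB_t$. The mean $m_l$ moves by $\pm t\Sigma_{lk}/(1\pm tm_k)$, with probability $(1\pm tm_k)/2$. So the expected increase of $m_l^2$ is
\begin{equation}\label{eq:addone}
\frac{t^2\Sigma_{lk}^2}{1-t^2m_k^2}\le t^2C_{lk}^2 .
\end{equation}
(The increase is zero if $m_k^2=1$.) For the inequality, note that $\Sigma_{lk}/\Sigma_{kk}$ is half the difference of the conditional means of $X^{(l)}$ given $X^{(k)}=\pm1$. It does not depend on the field at $k$. Choosing that field so that $\Sigma_{kk}=1$ and applying \eqref{eq:DSS}, we find $\Sigma_{lk}\le C_{lk}(1-m_k^2)$.

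\begin{Proposition}\label{prop:sub}
If $p$ is ferromagnetic and $\Lambda\le1$, then $\mu^*$ is trivial.
\end{Proposition}
\begin{proof}
In the experiment defining $\cT(\mu^*)$, condition on the layers $k(e)$ and the strengths $t_e$ of the individual observations, and reveal their signs one at a time. By \eqref{eq:addone},
\[
\sq(\mu_l^*)\le\E\min\Big\{1,\sum_eC_{lk(e)}^2t_e^2\Big\}.
\]
The compound Poisson sum has mean $(M\sq(\mu^*))_l$. If $\mu^*$ is nontrivial, the sum is unbounded, so $\sq(\mu_l^*)<(M\sq(\mu^*))_l$. Now apply \eqref{eq:PF}.
\end{proof}

\subsection{Above the Threshold}

Let $\cT_s$ and $\mu^{*,s}$ be defined like $\cT$ and $\mu^*$, with every degree multiplied by $s$.

\begin{Proposition}\label{prop:robust}
Assume $\Lambda>1$ and case (b) or (c) of Theorem~\ref{thm:optimal}. There is $s_0<1$ such that, for all $s\in[s_0,1]$ and all $\nu$ with no trivial coordinate, $\sq(\cT_s^r\nu)\to\sq(\mu^{*,s})$ as $r\to\infty$.
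\end{Proposition}

\begin{proof}[Proof in case (b)]
The argument applies to all degrees, so we drop $s$. We may assume that $\mu=\mu^*$ is nontrivial. The stringy tree lemma of \cite{EKPS}, in the form stated in \cite{YP24}, says that for all channels $\alpha,\beta$ and $\phi\in[0,1]$,
\begin{equation}\label{eq:stringy}
\phi(\alpha\star\beta)\preceq(\phi\alpha)\star(\phi\beta).
\end{equation}
For a tree prior, $\cT(\mu)_l$ is built from the $\mu_k$ by scalings, $\star$-products and mixtures. Hence $\cT(\phi\mu)\succeq\phi\cT(\mu)=\phi\mu$. Moreover,
\begin{equation}\label{eq:strict}
\sh_c\big(\cT(\phi\mu)_l\big)>\sh_c(\phi\mu_l)\qquad(l\in\cO,\ 0<\phi<1,\ 0\le c<1).
\end{equation}
Indeed, write the right side as $\sh_c(\phi\cT(\mu)_l)$ and condition both sides on the number $N$ of observations in layer $l$. By \eqref{eq:stringy}, the weak inequality holds for every $N$. As $N\to\infty$ the left side tends to $(1-c)/2$, while the right side is at most $(\phi-c)_+/2$. Every $N$ has positive probability, so \eqref{eq:strict} follows.

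Keeping only the sign of the output gives $\nu_l\succeq\sB_t$ with $t=\int|m|\,d\nu_l>0$. So $\nu\succeq\phi_0\mu$ for some $\phi_0>0$. The iterates $\cT^r(\phi_0\mu)$ increase to a fixed point $\pi$. Let $\phi\in[\phi_0,1]$ be the largest number with $\phi\mu_l\preceq\pi_l$ for all $l\in\cO$, and suppose $\phi<1$. Monotonicity and \eqref{eq:strict} give $\sh_c(\pi_l)>\sh_c(\phi\mu_l)$ for $0\le c\le(1+\phi)/2$. By compactness this remains true with $\phi$ replaced by some $\phi'\in(\phi,(1+\phi)/2)$. For larger $c$ we have $\sh_c(\phi'\mu_l)=0$. This contradicts the choice of $\phi$. Thus $\pi=\mu$, and $\cT^r\nu$ lies between two sequences that converge to $\mu$.
\end{proof}

\begin{proof}[Proof in case (c)]
Fix $p$ and $\lambda$, so that large degrees mean small $\vartheta=\max_l|\theta_l|$. In this proof, $o(1)$ refers to $\vartheta\to0$ and $s\to1$, uniformly over all channels. We claim that whenever $\alpha\preceq\beta$,
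\begin{equation}\label{eq:secant}
\sq(\cT_s\beta)_l-\sq(\cT_s\alpha)_l=\sum_k\lambda_k\big(\sq(\beta_k)-\sq(\alpha_k)\big)\Big(\int_0^1H_{lk}\big(\lambda\odot\sq(\alpha^u)\big)\,du+o(1)\Big),
\end{equation}
where $\alpha^u$ is the mixture of $\alpha$ and $\beta$ with weights $1-u$ and $u$.

To prove this, differentiate in the intensity of the Poisson process of observations. By \eqref{eq:addone},
\[
\frac{d}{du}\sq(\cT_s\alpha^u)_l=\sum_ksd_k\int f_{lk}(\theta_km)\,(\beta_k-\alpha_k)(dm),\qquad
f_{lk}(t)=\E_u\frac{t^2\Sigma_{lk}^2}{1-t^2m_k^2},
\]
where $\E_u$ refers to the experiment defining $\cT_s\alpha^u$. For $|t|\le\vartheta$ we have $f_{lk}''(t)=2\E_u\Sigma_{lk}^2+O(\vartheta^2)$. By the convex order, the integral equals $\theta_k^2(\sq(\beta_k)-\sq(\alpha_k))(\E_u\Sigma_{lk}^2+O(\vartheta^2))$. The posterior is $p$ tilted by fields $h_k$. The variables $X^{(k)}h_k$ are independent of each other and of $X$. They are compound Poisson, with jumps $O(\vartheta)$, and with mean and variance $\lambda_k\sq(\alpha_k^u)+o(1)$. The central limit theorem, applied along subsequences, gives $\E_u\Sigma_{lk}^2=H_{lk}(\lambda\odot\sq(\alpha^u))+o(1)$. This proves \eqref{eq:secant}.

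Take $\alpha$ trivial and use \eqref{eq:linear}. We get $\sq(\cT_s\beta)=(1+o(1))T(\lambda\odot\sq(\beta))$. Hence, for some $\zeta=o(1)$, the sequence $\sq(\cT_s^r\nu)$ dominates the iterates of $q\mapsto(1-\zeta)T(\lambda\odot q)$ started at $\sq(\nu)$. By Theorem~\ref{thm:concave}, these converge to $(1-\zeta)q^*((1-\zeta)\lambda)=q^*-o(1)$. Also $\sq(\mu^{*,s})\le q^*+o(1)$, since its limit points are fixed by state evolution.

Put $\alpha^{[r]}=\cT_s^r\nu$ and $\beta^{[r]}=\cT_s^r(\sB_1,\dots,\sB_1)$, so that $\alpha^{[r]}\preceq\beta^{[r]}$. For all large $r$, both $\sq(\alpha^{[r]})$ and $\sq(\beta^{[r]})$ are within $o(1)$ of $q^*$. By \eqref{eq:secant}, their difference $\Delta_r\ge0$ satisfies $\Delta_{r+1}\le N\Delta_r$, for a fixed nonnegative matrix $N=H(\lambda\odot q^*)\diag(\lambda)+o(1)$. By Theorem~\ref{thm:concave}(ii), $N$ has spectral radius less than one once $\vartheta$ and $1-s$ are small. So $\Delta_r\to0$.
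\end{proof}

\section{Lower Bounds on the Estimation Error}\label{sec:lower}

\begin{Proposition}\label{prop:lower}
For every ferromagnetic prior, in either regime, $\liminf_n\MMSE_l\ge1-Q_l^2$.
\end{Proposition}

\begin{proof}[Proof in regime (D)]
We use \cite[Theorem 1.1(i) and Proposition 1.2]{YLS}: in regime (D), for every prior with uniform marginals,
\begin{equation}\label{eq:MI}
\frac1nI(\bX;\bG\mid\bZ)\longrightarrow\frac14\sum_l\lambda_l-\sup_{q\ge0}\Phi(q).
\end{equation}
Add a graph $\bG'$ with edge probabilities $\frac12(1+\sqrt{t/n}\,X_i^{(l)}X_j^{(l)})$. This is a layer of strength $t$ on a duplicate of coordinate $l$. By \eqref{eq:MI}, $n^{-1}I(\bX;\bG'\mid\bG,\bZ)\to t/4-V(t)+V(0)$, where
\[
V(t)=\max_{q,q'}\Big\{\psi(\lambda\odot q+tq'e_l)-\frac14\sum_k\lambda_kq_k^2-\frac t4q'^2\Big\}
\]
and the variables may be restricted to $[0,1]$. Let $(q_t,q_t')$ be a maximizer. Since $\partial_l\psi=T_l/2$ is monotone,
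\[
V(0)\le V(t)\le\Phi(q_t)+\frac t4T_l(\lambda\odot q_t+te_l)^2 .
\]
By uniqueness of the maximizer of $\Phi$, we have $\lambda\odot q_t\to\lambda\odot q^*$ as $t\downarrow0$. Hence $V(t)-V(0)\le tQ_l^2/4+o(t)$.

On the other hand, the entries of $\bG'$ are independent given $\bX$. A Taylor expansion of the binary entropy at $1/2$ gives
\[
I(\bX;\bG'\mid\bG,\bZ)\le\sum_{i<j}I(\bX;G'_{ij}\mid\bG,\bZ)=\binom n2\Big(\frac t{2n}\MMSE_l+O(n^{-2})\Big).
\]
Let $n\to\infty$ and then $t\downarrow0$.
\end{proof}

\begin{proof}[Proof in regime (B)]
Fix $r$. Let $U$ be the set of vertices at distance less than $r$ from $\{1,2\}$ in the union of the graphs, and reveal all labels outside $U$. This can only lower the error. By the usual breadth-first exploration, the two labeled balls of radius $r$ converge in total variation to independent copies of the tree in Section~\ref{sec:DE}. Their total size $N$ is bounded in probability.

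The posterior of $(x_i)_{i\in U}$ is a product of prior factors, edge factors and non-edge factors. The first two give the posterior on the two trees. Up to a term that does not depend on $x$, the logarithm of the third is
\[
-\sum_k\frac{d_k\theta_k}n\sum_{i\in U}x_i^{(k)}\sum_{j\notin U}X_j^{(k)}+O(N^2/n).
\]
This tends to zero in probability, uniformly in $x$, because $\sum_jX_j^{(k)}=O_{\mathbb P}(\sqrt n)$. So the second moment of the posterior mean of $X_1^{(l)}X_2^{(l)}$ tends to $\sq(\cT^r(\sB_1,\dots,\sB_1)_l)^2$. Let $r\to\infty$.
\end{proof}

If $\Lambda\le1$ and there is no side information, then $Q=0$ by Theorem~\ref{thm:concave} and Proposition~\ref{prop:sub}. So $\MMSE_l\to1$. Every estimator $\sigma\in\{\pm1\}^n$ satisfies $\E\langle\sigma,\bX^{(l)}\rangle^2\le n+n^2\sqrt{1-\MMSE_l}$. This proves the first half of Theorem~\ref{thm:threshold}.

\section{Polynomial-Time Recovery}\label{sec:alg}

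For $k\in\cO$, put $A_{ij}^{(k)}=\theta_k(G_{ij}^{(k)}-d_k/n)/(1-d_k/n)$. A direct computation gives
\begin{equation}\label{eq:moments}
\E[A_{ij}^{(k)}\mid\bX]=\frac{\lambda_{k,n}}nX_i^{(k)}X_j^{(k)},\qquad
\E[(A_{ij}^{(k)})^2\mid\bX]=\frac{\lambda_{k,n}}n\big(1+\chi_kX_i^{(k)}X_j^{(k)}\big),
\end{equation}
where $\chi_k=\theta_k(1-2d_k/n)/(1-d_k/n)$. We have $|\chi_k|\le1$, and $\chi_k\to0$ in regime (D).

\subsection{Weak Recovery}

\begin{Proposition}\label{prop:weak}
Let $\Lambda>1$, $l\in[L]$ and $\epsilon>0$. There are $\alpha>0$ and a randomized polynomial-time algorithm returning $u\in\R^n$ with $\|u\|^2\le n$, such that $|\langle u,\bX^{(l)}\rangle|\ge\alpha n$ with probability at least $1-\epsilon$ for large $n$.
\end{Proposition}

Clipping $u$ to $[-2/\alpha,2/\alpha]$ changes $\langle u,\bX^{(l)}\rangle$ by at most $\alpha n/2$. Independent signs with means proportional to the clipped entries then achieve weak recovery. So the proposition completes the proof of Theorem~\ref{thm:threshold}.

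\begin{proof}
Let $\Lambda_n\to\Lambda$ be the spectral radius formed with $(\lambda_{k,n})_{k\in\cO}$. Take $\ell=\lceil2\log n/\log\Lambda\rceil$, so that $\Lambda_n^\ell\ge n$ for large $n$. By the Perron--Frobenius theorem, uniformly in $t\ge1$ and large $n$,
\begin{equation}\label{eq:transfer}
\sum_{k_1,\dots,k_t\in\cO}\ \prod_{a=1}^t\lambda_{k_a,n}\prod_{a=1}^{t-1}C_{k_ak_{a+1}}^2\asymp\Lambda_n^t .
\end{equation}
A \emph{marked path} consists of distinct vertices $i_0,\dots,i_\ell$ and marks $k_1,\dots,k_\ell\in\cO$. Define
\[
P_{ij}=\sum_{\text{marked paths from $i$ to $j$}}\ \prod_{a=1}^{\ell-1}C_{k_ak_{a+1}}\prod_{a=1}^{\ell}A^{(k_a)}_{i_{a-1}i_a},
\]
and write $x=\bX^{(l)}$. By \eqref{eq:moments} and \eqref{eq:transfer}, $\E[x^\top Px]\asymp n\Lambda_n^\ell$, and every path has a nonnegative mean contribution. We claim that
\begin{equation}\label{eq:second}
\operatorname{Var}(x^\top Px)=o(n^2\Lambda_n^{2\ell}),\qquad\E\|P\|_F^2\le K\Lambda_n^{2\ell}.
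\end{equation}

Consider two paths that meet. Call an edge \emph{shared} if both paths use it with the same mark. The common vertices and shared edges form $c\ge1$ disjoint subpaths, possibly single vertices, with $b$ edges in total. The \emph{type} of the pair records the lengths of these subpaths, their positions in both paths and their relative orientations. Cut both paths at the ends of these subpaths. The union splits into at most $3c+2$ pieces, each shared or used by one path only. An interior vertex of a piece lies on no other piece. So the expectation factorizes over pieces once we condition on the labels at their ends.

An unshared piece of length $t$ has conditional expectation of modulus $n^{-t}\prod\lambda_{k_a,n}\prod C_{k_ak_{a+1}}$, and carries the weight $\prod C_{k_ak_{a+1}}$. A shared piece carries the weight $\prod C_{k_ak_{a+1}}^2$, and has conditional expectation at most $2n^{-t}\prod\lambda_{k_a,n}$. Indeed, expand the product of the factors $1+\chi XX$ in \eqref{eq:moments}. A term that uses some but not all edges contains a lone label of an interior vertex, and has mean zero. In both cases \eqref{eq:transfer} bounds the sum over marks by $K(\Lambda_n/n)^t$. The weights at the cuts are at most one.

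The union has $2\ell-b$ edges and $2\ell+2-b-c$ vertices. So one type contributes at most $K^{c}\Lambda_n^{2\ell-b}n^{2-c}$ to either second moment. For each common subpath there are at most $2(\ell+1)^2$ choices of positions and orientation, and the sum over its length is a convergent geometric series. Vertex-disjoint paths are independent. Therefore
\[
\operatorname{Var}(x^\top Px)\le n^2\Lambda_n^{2\ell}\sum_{c\ge1}(K\ell^2/n)^c .
\]
In $\|P\|_F^2$, the two paths have the same first vertex and the same last vertex. If $c=1$ they coincide. If $c\ge2$, the two common subpaths containing these vertices are determined by their lengths. Hence
\[
\E\|P\|_F^2\le Kn\Lambda_n^\ell+K\Lambda_n^{2\ell}\sum_{c\ge2}(K\ell^2/n)^{c-2},
\]
which proves \eqref{eq:second}.

To obtain polynomial time we use color coding \cite{AYZ}. Color the vertices uniformly with $\ell+1$ colors. A path receives distinct colors with probability $\varpi\ge e^{-\ell-1}$. The sum over such paths is computed in time $2^\ell n^{O(1)}$, by dynamic programming over the last vertex, the last mark and the set of colors used. Average over $\lceil1/\varpi\rceil$ independent colorings and divide by $\varpi$. This multiplies each path by a nonnegative factor that is independent of the data, with mean one and second moment at most two. The factors of vertex-disjoint paths are independent. So the mean is unchanged and \eqref{eq:second} still holds.

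Finally, let $g$ be standard Gaussian and $u=\sqrt n\,Pg/\|Pg\|$. Given $P$ and $x$, the variable $\langle Pg,x\rangle$ is centered Gaussian with standard deviation at least $|x^\top Px|/\sqrt n$. With probability tending to one, this is at least $\sqrt n\Lambda_n^\ell/K$. Since $\E\|Pg\|^2\le K\Lambda_n^{2\ell}$, Markov's inequality finishes the proof.
\end{proof}

\subsection{Producing Side Information}

Assume $1\in\cO$, and write $x=\bX^{(1)}$ and $A=A^{(1)}$. Split $[n]$ into three sets $U_1,U_2,U_3$ of size $\lfloor\kappa n\rfloor$ and a remainder $V$. Put $s=1-3\kappa$. The graphs $\bG_V$ induced on $V$ follow our model, with degrees and strengths multiplied by $s+o(1)$.

\begin{Lemma}\label{lem:seed}
Suppose $s\Lambda>1$ and $\epsilon>0$. There are $\delta>0$ and a randomized polynomial-time algorithm returning signs $(Z_i)_{i\in V}$ with the following property. For a $\sigma$-field $\mathcal F$ containing $\bX$ and $\bG_V$, the $Z_i$ are independent given $\mathcal F$, with means $\hat\beta_{x_i}$, where $\hat\beta=(\hat\beta_+,\hat\beta_-)$ is $\mathcal F$-measurable. With probability at least $1-\epsilon-o(1)$, we have $\hat\beta=\pm(\delta,-\delta)+o(1)$ for one choice of sign.
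\end{Lemma}

\begin{proof}
Let $U,U'$ be disjoint sets of linear size. Suppose $u\in\R^U$ has $\|u\|^2\le n$ and was computed without the edges between $U$ and $U'$. Put $\alpha=\sum_{j\in U}u_jx_j/n$, and $S_i=\sum_{j\in U}A_{ij}u_j$ for $i\in U'$. Given $\bX$ and everything used so far, the $S_i$ are independent, and their laws depend on $i$ only through $x_i$. By \eqref{eq:moments}, they have means $\lambda_{1,n}\alpha x_i$ and second moments at most $K$. Thus
\[
\frac1n\sum_{i\in U'}S_ix_i=\lambda_1\alpha\frac{|U'|}n+o_{\mathbb P}(1),\qquad\E\|S\|^2\le Kn .
\]
So if $|\alpha|$ is bounded below by a positive constant, the same is true for the normalized vector $\sqrt nS/\|S\|$, with a smaller constant, outside an event of probability $\epsilon/3+o(1)$.

Apply Proposition~\ref{prop:weak} on $V$. Transfer the result in this way to $U_1$, and then to $U_2$. With probability at least $1-\epsilon-o(1)$, the vector on $U_2$ has $|\alpha|\ge\alpha_0$ for a constant $\alpha_0>0$. We work on this event.

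Form $S_i$ once more, for $i\in V\cup U_3$, and let $Y_i$ be $S_i/R$ clipped to $[-1,1]$. Clipping $S_i$ at level $R$ changes its mean by at most $K/R$. For a large constant $R$, the conditional mean of $Y_i$ is therefore $b+ax_i$, where $|a|\ge a_0$ for a constant $a_0>0$.

We estimate $b$ and $|a|$ on $U_3$. The average $\hat b$ of $(Y_i)_{i\in U_3}$ is $b+o_{\mathbb P}(1)$. The edges inside $U_3$ have not been used, so \eqref{eq:moments} gives
\[
\frac{2n}{\lambda_1|U_3|^2}\sum_{\{i,j\}\subset U_3}A_{ij}Y_iY_j=a^2+o_{\mathbb P}(1).
\]
Let $\hat a$ be the square root of the larger of this statistic and $a_0^2$, and take $\delta=a_0/2$. For $i\in V$, draw $Z_i\in\{\pm1\}$ with mean $\delta(Y_i-\hat b)/\hat a\in[-1,1]$. Let $\mathcal F$ contain everything except these draws and the edges between $U_2$ and $V$. Then $\hat\beta_\pm=\delta(b-\hat b\pm a)/\hat a$, as required.
\end{proof}

\subsection{Message Passing at Diverging Degrees}

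The universality of AMP in \cite{YLS} requires logarithmic degrees. The following construction works at any rate of divergence.

A \emph{pattern} $\tau$ is a finite rooted tree with a mark $k(e)\in\cO$ on each edge and a function $f_w$ of the side information at each vertex. Put
\[
F_\tau(i)=\sum_\iota\ \prod_{e=ww'}A^{(k(e))}_{\iota(w)\iota(w')}\prod_wf_w(Z_{\iota(w)}),
\]
where $\iota$ ranges over injective maps to $[n]$ that send the root to $i$. A \emph{tree polynomial} is a fixed finite linear combination of the $F_\tau$. It can be evaluated in polynomial time.

\begin{Proposition}\label{prop:poly}
In regime (D) with informative side information, for each $l$ and $\epsilon>0$ there is a tree polynomial $F$ with $\lim_n\E(F(i)-X_i^{(l)})^2\le1-q_l^*+\epsilon$.
\end{Proposition}

\begin{proof}
Consider an auxiliary model on the infinite $n$-ary rooted tree. Its vertices carry independent copies of $(X,Z)$, and its edges carry variables $A^{(k)}$ with the same conditional laws as before. Define $F_\tau$ there by summing over embeddings of rooted trees.

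The moments $\E[F_\tau F_{\tau'}]$ and $\E[F_\tau X^{(l)}]$ have the same finite limits in both models. To see this, group pairs of embeddings by the vertices they identify. The union is a connected multigraph in which each marked edge is used once or twice. By \eqref{eq:moments}, each edge contributes $O(1/n)$, and each vertex other than the root has $n(1+o(1))$ choices. Unions with a cycle or with parallel edges are therefore negligible. Unions that are trees have the same limit in both models. We now work in the auxiliary model.

Call $q$ \emph{attainable} if for each $k$ there is a tree polynomial $F^k$ such that $\E[F^kX^{(k)}]$ and $\E(F^k)^2$ both tend to $q_k$. The vector $0$ is attainable. Let $q$ be attainable and $\gamma=\lambda\odot q$. For each child $j$ of the root $o$, put $\xi_j=(A_{oj}^{(k)}F^k(j))_{k\in\cO}$, with $F^k(j)$ evaluated on the subtree of $j$. Given the pair $(X,Z)$ at the root, the $\xi_j$ are i.i.d. By \eqref{eq:moments} and $\chi_k\to0$, their conditional moments satisfy
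\[
n\E\xi_{j,k}\to\gamma_kX^{(k)},\qquad n\E\xi_{j,k}\xi_{j,k'}\to\gamma_k\mathbf 1\{k=k'\}.
\]
Let $h$ be the output of the scalar channel at $\gamma$. Define $D_a$ and the Hermite polynomials $E_a$, for multi-indices $a$, by
\[
\prod_j(1+y\cdot\xi_j)=\sum_aD_ay^a,\qquad
\exp\Big(y\cdot h-\frac12\sum_k\gamma_ky_k^2\Big)=\sum_aE_a(h)y^a .
\]
Each $D_a$ is a sum over distinct children, and hence a tree polynomial. Coefficient by coefficient,
\[
\E\Big[\prod_j(1+y\cdot\xi_j)(1+y'\cdot\xi_j)\,\Big|\,X,Z\Big]\longrightarrow\exp\sum_k\gamma_k\big((y_k+y_k')X^{(k)}+y_ky_k'\big).
\]
The right side is also the generating function of $\E[E_a(h)E_{a'}(h)\mid X,Z]$. So for every finite sum $g=\sum_af_a(Z)E_a(h)$, the tree polynomial $F=\sum_af_a(Z)D_a$ satisfies $\E[FX^{(l)}]\to\E[gX^{(l)}]$ and $\E F^2\to\E g^2$.

Such functions $g$ are dense in $L^2$ of the law of $(h,Z)$, so they approximate the posterior mean $m_l$. Multiplying $F$ by $\E[gX^{(l)}]/\E g^2$ makes its two limits equal. Thus attainable vectors come arbitrarily close to $T(\lambda\odot q)$. By continuity of $T$, the closure of the attainable set is invariant under state evolution. It contains $q^*$ by Theorem~\ref{thm:concave}(iii).
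\end{proof}

\subsection{Proof of Theorem~\ref{thm:optimal}}

The lower bound is Proposition~\ref{prop:lower}. If $Q=0$, we take $\hat x=0$. Otherwise it suffices to compute $F\in\R^n$ whose cosine $c$ with $\bX^{(l)}$ satisfies
\begin{equation}\label{eq:cos}
\liminf_n\E c^2\ge Q_l-K\epsilon ,
\end{equation}
with $K$ absolute. Indeed, $\hat x=\sqrt{Q_ln}\,F/\|F\|$ has normalized error $1-2Q_lc^2+Q_l^2$. (If $F=0$, use any direction.) We will use that $1-c^2\le\|F\mp\bX^{(l)}\|^2/n$ for either sign. With informative side information, \eqref{eq:cos} follows from Proposition~\ref{prop:poly}. So assume that there is none, and that $\Lambda>1$.

\medskip\noindent\underline{Step 1.}
Let $Q(s)$ be the value of $Q$ when the degrees and strengths are multiplied by $s$. We claim that $Q(s)\to Q$ as $s\uparrow1$. In regime (D) this is Theorem~\ref{thm:concave}(ii). In regime (B), fix $s_1<1$ with $s_1\Lambda>1$. By Theorem~\ref{thm:threshold} and Proposition~\ref{prop:lower}, $\mu^{*,s_1}$ is nontrivial. For $s\in[s_1,1]$, monotonicity gives
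\[
\mu^*\succeq\mu^{*,s}=\cT_s^r\mu^{*,s}\succeq\cT_s^r\mu^{*,s_1}.
\]
Let $s\uparrow1$ and then $r\to\infty$, using Proposition~\ref{prop:robust}. This proves the claim.

Choose $\kappa$ so small that $s=1-3\kappa$ satisfies $s\Lambda>1$ and $sQ_l(s)\ge Q_l-\epsilon$, and $s\ge s_0$ in regime (B). Take $\delta$ from Lemma~\ref{lem:seed}.

\medskip\noindent\underline{Step 2.}
For $\beta\in[-1,1]^2$, let $\bZ^\beta$ consist of signs on $V$ that are independent given $(\bX,\bG_V)$, with means $\beta_{x_i}$. For an estimator $F$ on $V$, put
\[
R(\beta)=\frac1{|V|}\E\Big[\big\|F(\bG_V,\bZ^\beta)-\bX_V^{(l)}\big\|^2\,\Big|\,\bX,\bG_V\Big].
\]
We claim that there is a polynomial-time $F$ with three properties: it is odd in $\bZ$; it satisfies $\limsup_n\E R(\delta,-\delta)\le1-Q_l(s)+\epsilon$; and the Lipschitz constant of $R$ has bounded expectation.

In regime (B), let $F_i$ be the output of belief propagation on the ball of radius $r$ around $i$, using the signs at depth $r$ as observations through $\sB_\delta$. Set $F_i=0$ if the ball is not a tree. This estimator is odd. Its risk tends to $1-\sq(\cT_s^r\nu)_l$, where $\nu_k=\sB_{\delta C_{k1}}$. Proposition~\ref{prop:robust} gives the risk bound for large $r$. Coupling the signs bounds the Lipschitz constant by a multiple of the average size of a ball.

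In regime (D), apply Proposition~\ref{prop:poly} with side information $\bZ^{(\delta,-\delta)}$. Side information only increases $T$, so the resulting fixed point is at least $Q(s)$. Replace the polynomial by its odd part in $\bZ$. This does not increase the risk, because $(\bX,\bZ,\bG)$ and $(-\bX,-\bZ,\bG)$ have the same law. The function $R$ is a nonnegative polynomial in $\beta$ of bounded degree. The moment count in Proposition~\ref{prop:poly} gives $\E R(\beta)\le K$ for each fixed $\beta$. Interpolation on a fixed grid then bounds the expected absolute values of its coefficients.

\medskip\noindent\underline{Step 3.}
Apply $F$ to the signs from Lemma~\ref{lem:seed}. On the good event of that lemma, there is an $\mathcal F$-measurable sign $\sigma$ with $\sigma\hat\beta=(\delta,-\delta)+o(1)$. Since $F$ is odd,
\[
\frac1{|V|}\E\big[\|F-\sigma\bX_V^{(l)}\|^2\mid\mathcal F\big]=R(\sigma\hat\beta)=R(\delta,-\delta)+o_{\mathbb P}(1)
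\]
on this event. The expected squared cosine on $V$ is therefore at least $Q_l(s)-2\epsilon-o(1)$. Extending $F$ by zero multiplies the squared cosine by $|V|/n\to s$. This gives \eqref{eq:cos}.\qed

\section{Analysis of Examples}\label{sec:examples}

\subsection{Proof of Proposition~\ref{prop:false}}

As $N\to\infty$, the second coordinate is revealed. For every $t>0$ we get $T_1(t,Nt,0,\dots,0)\to f(t)=\E m_t^2$. Here $m_t$ is the posterior mean of a single sign with prior mean $c=C_{12}$, observed in Gaussian noise at strength $t$. It solves $dm_t=(1-m_t^2)\,dW_t$ for a Brownian motion $W$. By It\^o's formula, $f'(t)=\E(1-m_t^2)^2$ and
\[
f''(0+)=2(1-c^2)^2(3c^2-1)>0 .
\]
So $f$ is not concave on $(0,\infty)$, and cannot be a pointwise limit of concave functions.\qed

\subsection{Proof of Theorem~\ref{thm:long}}

Write $\lambda=d\theta^2$. Let $(\mu_\infty,\tau_\infty)$ be the largest fixed point of the map
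\begin{equation}\label{eq:long}
\mathcal S(\mu,\tau)=\big(\cP_d(\theta\mu)\star\eta\tau\star\eta\tau,\ \ \cP_d(\theta\mu)\star\eta\tau\big),\qquad\text{and set}\quad Q_\infty=\sq(\mu_\infty).
\end{equation}

Consider the graph on pairs $(i,k)$ formed by the observed edges and the temporal edges from $(i,k)$ to $(i,k+1)$. The labeled balls of radius $r$ around $(1,l)$ and $(2,l)$ involve only $2r+1$ snapshots. They converge to independent trees with density evolution $\mathcal S$. Reveal all labels at distance at least $r$. The proof of Proposition~\ref{prop:lower} in regime (B) applies, with the Markov prior supplying the factors on temporal edges. It gives $\liminf_n\MMSE_l\ge1-Q_\infty^2$.

If $Q_\infty>0$, the argument of Proposition~\ref{prop:sub} gives
\[
\sq(\tau_\infty)\le\lambda Q_\infty+\eta^2\sq(\tau_\infty),\qquad Q_\infty<\lambda Q_\infty+2\eta^2\sq(\tau_\infty).
\]
These imply $\lambda(1+\eta^2)/(1-\eta^2)>1$. This proves the theorem at and below the threshold.

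Now assume we are above the threshold. For a window with $a$ snapshots before the target and $b$ after it, let $\mu^{a,b}$ be the target's coordinate of the largest fixed point of $\cT$. By Theorem~\ref{thm:optimal}(b), the error $1-\sq(\mu^{a,b})^2$ is attainable to any accuracy from this window. Define
\[
\tau^{a,b}=\cP_d(\theta\mu^{a,b})\star\eta\tau^{a+1,b-1},\qquad\tau^{a,-1}=\delta_0 .
\]
By time reversal, the fixed point equation reads
\[
\mu^{a,b}=\cP_d(\theta\mu^{a,b})\star\eta\tau^{a+1,b-1}\star\eta\tau^{b+1,a-1}.
\]
Enlarging the window adds observations, so both arrays increase in $a$ and $b$. As $a,b\to\infty$, they converge to a fixed point of $\mathcal S$. The parameter $\Lambda$ of the window tends to $\lambda\sum_{j\in\mathbb Z}\eta^{2|j|}>1$, so both coordinates of this fixed point are nontrivial.

Both coordinates of $\mathcal S$ are built from scalings and $\star$-products, and both contain the Poisson factor. Hence \eqref{eq:strict} holds for $\mathcal S$, and the argument following it shows that this fixed point is $(\mu_\infty,\tau_\infty)$. Thus $\sq(\mu^{a,b})\to Q_\infty>0$.\qed

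\end{document}
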